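# A short proof of spectral density estimation with deflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharjee, Jayaram, Musco, Musco and Ray showed that the eigenvalue distribution of a symmetric matrix can be estimated from few matrix–vector products, with error proportional to the $(l+1)$-st singular value rather than the norm. We give a short proof of their main theorem, for the same algorithm and the full range of parameters. One elementary inequality for Ritz residuals replaces their convergence analysis of eigenvectors and eigenvalues. It also shows how to remove their additive error term. In a separate section we give a short proof of their companion result on stochastic Lanczos quadrature, with no dependence on eigenvalue gaps or the condition number.

## 1. Results

Let $A$ be a real symmetric $n\times n$ matrix, $n\ge2$, with orthonormal eigenvectors $u_i$ and eigenvalues $|\lambda_1|\ge\dots\ge|\lambda_n|$. Fix $l\in\{1,\dots,n\}$ and write
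$$\sigma=\sigma_{l+1}(A)=|\lambda_{l+1}|,$$
with $\sigma=0$ if $l=n$. The *spectral density* of $A$ is $s_A=\frac1n\sum_i\delta_{\lambda_i}$. Error is measured in the Wasserstein distance
$$W_1(\mu,\nu)=\int_{\mathbb R}|F_\mu(x)-F_\nu(x)|\,dx,$$
where $F_\mu$ is the distribution function of $\mu$. Unmarked norms are Euclidean or spectral, and $C,c$ denote positive absolute constants. As in [1], arithmetic is exact and cost is the number of products $v\mapsto Av$.

**Previous work.** Chen, Trogdon and Ubaru [2] and Braverman, Krishnan and Musco [3] obtained error $\epsilon\|A\|$ from $O(1/\epsilon)$ products when $\epsilon=\tilde\Omega(n^{-1/2})$. Musco, Musco, Rosenblatt and Singh [4] showed that $\tilde O(1/\epsilon)$ products suffice for every $\epsilon$. Musco, Musco, Shah, Urschel and West [5] showed that $\Omega(1/\epsilon)$ products are needed even for very large $n$.

Bhattacharjee, Jayaram, Musco, Musco and Ray [1] replaced $\|A\|$ by $\sigma$ using deflation. Their main theorem [1, Theorem 1] is part (a) below.

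**Theorem 1.** *Let $\epsilon\in(0,1)$, let $c_1,c_2>0$ be constants, and put*
$$b=\max\Big(1,\ \frac1{n\epsilon^2}\log^2\frac n\epsilon\,\log^2\frac1\epsilon\Big).$$

*(a) The algorithm of [1], recalled in Section 2, uses $O(l\log n+b/\epsilon)$ products. With probability at least $1-n^{-c_1}$, it outputs a probability measure $\tilde s$ with*
$$W_1(s_A,\tilde s)\le\epsilon\sigma+\|A\|/n^{c_2}.$$

*(b) A small modification achieves $W_1(s_A,\tilde s)\le\epsilon\sigma$, with the same bounds on cost and probability.*

**What is new.** The proof of (a) and the statement (b) are new. The only earlier proof of (a) that I know is the original one, which uses eight lemmas, three intermediate theorems and two imported perturbation theorems. It finds a spectral gap by pigeonholing, aligns Ritz vectors with eigenvectors across that gap, matches Ritz values to eigenvalues, and then bounds the deflated matrix by contradiction.

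Lemma 1 below replaces all four steps. It holds for an arbitrary subspace, needs no gap, and never matches a Ritz pair to an eigenpair. The overall plan (deflate, decouple, match moments) is that of [1], but no result of [1] is used.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is independent and treats stochastic Lanczos quadrature [1, Theorem 3]. The lower bound and the variance-reduced method of [1] are not considered here.

## 2. The algorithm and standard tools

Let $\Pi$ be the orthogonal projector onto a subspace $\mathcal K$. Write $\Pi A\Pi=\sum_i\theta_iz_iz_i^T$, where the $z_i$ form an orthonormal basis of $\mathcal K$. The $(\theta_i,z_i)$ are the *Ritz pairs* of $\mathcal K$. Each *residual* $Az_i-\theta_iz_i$ is orthogonal to $\mathcal K$. Let $T_j$ denote the $j$-th Chebyshev polynomial.

**Algorithm** [1, Algorithms 1 and 2]. The parameters are a constant $\beta>0$ and integers $q=O(\log n)$, $N=O(1/\epsilon)$ and $b'=O(b)$.

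1. Draw a standard Gaussian matrix $X\in\mathbb R^{n\times l}$. Compute the Ritz pairs of $\mathcal K=\operatorname{range}[AX,A^3X,\dots,A^{2q+1}X]$.

2. Keep the pairs whose residual has norm at most a tolerance $\eta$, where $\|A\|n^{-\beta}\le\eta\le2\|A\|n^{-\beta}$. Suppose $h$ pairs are kept. Put their vectors in the columns of $Z$ and their values in a diagonal matrix $\Theta$. Let $P=I-ZZ^T$.

3. Compute $L$ with $\|PAP\|\le L\le2\|PAP\|$. Using independent random sign vectors $g_1,\dots,g_{b'}$, compute for $1\le j\le N$
$$\tilde v_j=\frac1{nb'}\sum_{i=1}^{b'}g_i^TT_j(PAP/L)g_i,\qquad \hat v_j=\frac{n\tilde v_j-hT_j(0)}{n-h}.$$

4. Among probability measures on the grid in $[-1,1]$ of spacing $2/\lceil N^3/2\rceil$, find $\nu$ minimizing $\sum_{j=1}^N\frac1j\big|\int T_j\,d\nu-\hat v_j\big|$. Output
$$\tilde s=\frac1n\sum_{i=1}^h\delta_{\Theta_{ii}}+\frac{n-h}{n}\,\nu_L,$$
where $\nu_L$ is $\nu$ dilated by the factor $L$.

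If $L=0$, which includes the case $h=n$, skip the moment computation and take $\nu_L=\delta_0$.

We use four standard facts, none of which concerns deflation. In them, $M$ and $M'$ are symmetric $n\times n$ matrices.

* **Power method** [6]. With probability at least $1-\delta$, $O(\log(n/\delta))$ products with $M$ yield a number in $[\|M\|,2\|M\|]$. This supplies $\eta$ and $L$.

* **Hoffman–Wielandt** [7]. The sorted eigenvalue lists of $M$ and $M'$ are at Euclidean distance at most $\|M-M'\|_F$. Hence $W_1(s_M,s_{M'})\le\|M-M'\|_F/\sqrt n$.

* **Hanson–Wright** [8]. If $\|M\|\le1$, then with probability at least $1-\delta$,
$$\Big|\frac1{nb'}\sum_{i=1}^{b'}g_i^TMg_i-\frac1n\operatorname{tr}M\Big|\le\frac{C\log(2/\delta)}{\sqrt{nb'}}.$$

* **Jackson's theorem in dual form** [3, Lemma 3.1]. Write $v(\mu)=(\int T_j\,d\mu)_{j=1}^N$ and $|v|_*=\sum_j|v_j|/j$. If $4\mid N$ and $\mu,\nu$ are probability measures on $[-1,1]$, then
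$$W_1(\mu,\nu)\le36/N+2\,|v(\mu)-v(\nu)|_*.$$

## 3. Proof of Theorem 1

Given a threshold $\tau\ge0$, let $E$ be the orthogonal projector onto the span of the $u_i$ with $|\lambda_i|>\tau$. Given a subspace $\mathcal K$ with projector $\Pi$, put
$$\rho=\|(I-\Pi)AE\|.$$
This one number controls the deflation step.

**Lemma 1.** *For every $\tau\ge 0$ and every subspace $\mathcal K$:*

*(i) each Ritz pair $(\theta,z)$ with $|\theta|\ge\tau$ satisfies $\|Az-\theta z\|\le2\rho$;*

*(ii) if $P$ projects orthogonally away from a set of Ritz vectors that includes all those with $|\theta|\ge\tau$, then $\|PAP\|\le3\tau+2\rho$.*

*Proof.* (i) Let $r=(A-\theta I)z$. Then $r\perp\mathcal K$ and $(A+\theta I)z=2Az-r$, so
$$\|r\|^2=z^T(A^2-\theta^2I)z\ \le\ z^T(A^2-\theta^2I)Ez=(2Az-r)^TEr\ \le\ 2r^TAEz\ \le\ 2\rho\|r\|.$$
The first equality is Pythagoras' theorem for $Az=\theta z+r$. The three inequalities use, in order, that $A^2-\theta^2I\preceq0$ on $\ker E$, that $r^TEr\ge0$, and that $r=(I-\Pi)r$.

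(ii) We have $\|(I-\Pi)A\|\le\rho+\|A(I-E)\|\le\rho+\tau$. Thus in
$$A=\Pi A\Pi+\Pi A(I-\Pi)+(I-\Pi)A$$
each of the last two terms has norm at most $\rho+\tau$. Also, $P\Pi A\Pi P$ is the sum of $\theta_iz_iz_i^T$ over the remaining Ritz pairs, so its norm is at most $\tau$. ∎

The next lemma is the usual estimate for subspace iteration (compare [9, 10]).

**Lemma 2.** *Let $\tau=2\sigma$, and suppose $\mathcal K\supseteq\operatorname{range}(A^{2q+1}X)$. With probability at least $1-\delta$, we have $\rho\le4^{-q}n^2\sigma/\delta$.*

*Proof.* Fix $i$ with $|\lambda_i|>2\sigma$; then $i\le l$. The vectors $X^Tu_1,\dots,X^Tu_n$ are independent standard Gaussians in $\mathbb R^l$. Choose a unit vector $y$ orthogonal to the $l-1$ vectors $X^Tu_j$ with $j\le l$, $j\ne i$, as a function of those vectors alone. Then
$$Xy=\xi u_i+w,$$
where $\xi\sim N(0,1)$ and $w$ is an independent standard Gaussian in $\operatorname{span}(u_{l+1},\dots,u_n)$. Since $(I-\Pi)A^{2q+1}Xy=0$,
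$$\|(I-\Pi)Au_i\|\le\frac{\|A^{2q+1}w\|}{|\xi|\,\lambda_i^{2q}}\le4^{-q}\sigma\,\frac{\|w\|}{|\xi|}.$$

The density of $\xi$ is less than $1/2$, so $\Pr[\,|\xi|\le a\|w\|\,]\le a\,\mathbb E\|w\|\le a\sqrt n$. Take $a=\delta n^{-3/2}$ and a union bound over $i$. With probability at least $1-\delta$,
$$\rho\le\|(I-\Pi)AE\|_F\le\sqrt n\,4^{-q}\sigma/a.\qquad∎$$

**Proof of Theorem 1.** Put $\delta=n^{-c_1}/5$ and $q=\lceil\log_4(2n^{\beta+2}/\delta)\rceil$. The algorithm uses $O(lq+\log n+Nb')=O(l\log n+b/\epsilon)$ products. We will invoke at most five events, each failing with probability at most $\delta$. We show that on these events, any tolerance $\eta\ge\sigma n^{-\beta}$ gives
$$W_1(s_A,\tilde s)\le\epsilon\sigma+\sqrt2\,\eta.\tag{1}$$

*Deflation.* Take $\tau=2\sigma$. Lemma 2 gives $2\rho\le\sigma n^{-\beta}\le\eta$. By Lemma 1(i), the algorithm keeps every Ritz pair with $|\theta|\ge2\sigma$. By Lemma 1(ii), $\|PAP\|\le7\sigma$, and so $L\le14\sigma$.

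*Decoupling.* Let $B=Z\Theta Z^T+PAP$. Since $\Theta=Z^TAZ$, the difference $A-B$ consists of two off-diagonal blocks:
$$A-B=RZ^T+ZR^T,\qquad R=PAZ=AZ-Z\Theta.$$
Each column of $R$ has norm at most $\eta$, so $\|A-B\|_F^2=2\|R\|_F^2\le2n\eta^2$. Hoffman–Wielandt gives $W_1(s_A,s_B)\le\sqrt2\,\eta$.

*Moment matching* (as in [3]). If $L=0$, then $\tilde s=s_B$ and (1) follows. Otherwise let $\alpha=(n-h)/n$, and let $\mu$ be the spectral density of $PAP/L$ restricted to the range of $P$. The measures $s_B$ and $\tilde s$ share the atoms coming from $\Theta$, so
$$W_1(s_B,\tilde s)=L\,\alpha\,W_1(\mu,\nu).$$

The definition of $\hat v_j$ gives $\alpha(\hat v_j-v_j(\mu))=\tilde v_j-\frac1n\operatorname{tr}T_j(PAP/L)$. By Hanson–Wright and a union bound over $j$,
$$\alpha\,|\hat v-v(\mu)|_*\le\Delta:=\frac{C\log(eN)\log(2N/\delta)}{\sqrt{nb'}}.$$
Rounding $\mu$ to the grid moves each point by at most $2/N^3$. Since $|T_j'|\le j^2$ on $[-1,1]$, this changes $v(\mu)$ by at most $2/N$ in $|\cdot|_*$. The minimizer $\nu$ therefore satisfies $|v(\nu)-v(\mu)|_*\le2\Delta/\alpha+2/N$. Jackson's theorem now gives
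$$\alpha\,W_1(\mu,\nu)\le40/N+4\Delta.$$
This is at most $\epsilon/14$ for a suitable $N=O(1/\epsilon)$ divisible by $4$ and a suitable $b'=O(b)$. Hence $W_1(s_B,\tilde s)\le\epsilon\sigma$, which proves (1).

*Part (a).* Take $\beta=c_2+2$. The algorithm's tolerance satisfies $\eta\ge\sigma n^{-\beta}$ and $\sqrt2\,\eta\le\|A\|n^{-c_2}$, so (1) gives the claim.

*Part (b).* If $\epsilon\le1/n$, read $A$ using $n\le1/\epsilon$ products and output $s_A$. Otherwise we change only the tolerance. Take $\beta=5$, and let $\Pi_0$ project onto $\operatorname{range}(A^{2q+1}X)$. Then
$$\sigma\le\|(I-\Pi_0)A\|\le3\sigma.$$
The lower bound holds because $\Pi_0A$ has rank at most $l$. The upper bound follows from Lemma 2 applied to $\Pi_0$, together with $\|A(I-E)\|\le2\sigma$. So the power method applied to $A(I-\Pi_0)A$ yields a number $\hat\sigma\in[\sigma,6\sigma]$.

Use $\eta=\hat\sigma n^{-5}$. Then $\eta\ge\sigma n^{-\beta}$ and $\sqrt2\,\eta\le\sigma/n\le\epsilon\sigma$. By (1) the error is at most $2\epsilon\sigma$. Replace $\epsilon$ by $\epsilon/2$. ∎

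## 4. Stochastic Lanczos quadrature

Stochastic Lanczos quadrature (SLQ) draws a uniformly random unit vector $g$. Using $m$ products, it computes the Ritz pairs of $\operatorname{span}(g,Ag,\dots,A^{m-1}g)$ and outputs
$$\nu_m=\sum_i(z_i^Tg)^2\delta_{\theta_i}.$$

Theorem 3 of [1] shows that SLQ deflates implicitly after
$$m=O\Big(l\log\frac1{g_{\min}}+\frac1\epsilon\log\frac{n\kappa}\delta\Big)$$
steps, where $g_{\min}=\min_{i\le l}(1-|\lambda_{i+1}/\lambda_i|)$ and $\kappa=\|A\|/\sigma$. Neither quantity is needed.

**Theorem 2.** *Let $\epsilon,\delta\in(0,1)$ and $m\ge6l+204/\epsilon$. With probability at least $1-\delta$,*
$$W_1(s_A,\nu_m)\le\epsilon\sigma+C\sqrt{\frac{\log(n/\delta)}n}\;\sigma+C\,\frac{l+\log(1/\delta)}n\,\|A\|.$$

The proof does not track the convergence of Ritz pairs. It uses the classical Chebyshev–Markov–Stieltjes inequality [11, 12], whose standard proof we include. Inequalities of this type give the a posteriori bounds for SLQ in [2].

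**Lemma 3.** *Let $p$ be a polynomial of degree $e$ with only real roots and with $p(x)=1$. If probability measures $\mu,\nu$ have equal moments through degree $2e$, then $|F_\mu(x)-F_\nu(x)|\le\int p^2\,d\mu$.*

*Proof.* By continuity, assume the roots are simple. Let $f$ be the Hermite interpolant of degree at most $2e$ such that $f=1$ at $x$ and at the roots to its left, $f=0$ at the roots to its right, and $f'=0$ at all the roots.

We claim that $f\ge\mathbf 1_{(-\infty,x]}$. If no root lies to the right of $x$, then $f\equiv1$. Otherwise, Rolle's theorem gives a zero of $f'$ between any two consecutive interpolation nodes, except between $x$ and the next root. Together with the roots of $p$, these are $2e-1$ zeros of $f'$, so they are simple and there are no others. Thus $f$ decreases from $x$ to the next root, its local minima are exactly the roots of $p$, and it tends to $+\infty$ at both ends. The claim follows.

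The mirror image of this argument gives $1-f+p^2\ge\mathbf 1_{[x,\infty)}$. Hence $f-p^2\le\mathbf 1_{(-\infty,x]}\le f$. Both $F_\mu(x)$ and $F_\nu(x)$ therefore lie between $\int(f-p^2)\,d\mu$ and $\int f\,d\mu$. ∎

The next lemma says that each outlier costs a constant number of moments, wherever it lies. Placing polynomial roots at outliers is a familiar device [13], also used in [1]. The point here is to add the mirror image of each root about $x$, which keeps the resulting factor between $0$ and $1$ near $x$.

**Lemma 4.** *Let $\mu$ be a probability measure supported on $[-\sigma,\sigma]\cup\{\lambda_1,\dots,\lambda_l\}$, and let $k\ge1$ be odd. If a probability measure $\nu$ has the same moments through degree $2(6l+3k-1)$, then $W_1(\mu,\nu)\le66\sigma/k$.*

*Proof.* Assume $\sigma>0$; the case $\sigma=0$ follows by letting $\sigma\downarrow0$. Fix $x\in\mathbb R$. Put $a=16\sigma$, $J=[x-a,x+a]$ and $y=(t-x)/a$, and define
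$$p_0(t)=\pm\frac{T_k(y)}{ky}\prod_{i\le l:\ \lambda_i\notin J}\Big(1-\frac{(t-x)^2}{(\lambda_i-x)^2}\Big).$$
Since $T_k(\sin\phi)=\pm\sin k\phi$, the sign can be chosen so that $p_0(x)=1$. The polynomial $p_0$ has only real roots and has degree at most $d=2l+k-1$. It satisfies
$$|p_0(t)|\le\min\Big(1,\frac a{k|t-x|}\Big)\ \text{ on }J,\qquad p_0(\lambda_i)=0\ \text{ if }i\le l\text{ and }\lambda_i\notin J.\tag{2}$$

Let $D=|x|+\sigma$. If $D\le a$, then $[-\sigma,\sigma]\subseteq J$, and we take $p=p_0$. If $D>a$, we take
$$p(t)=p_0(t)\Big(1-\frac{(t-x)^2}{D^2}\Big)^{d+1},$$
which still satisfies (2).

In the second case, consider $t\in[-\sigma,\sigma]$. Then $D-2\sigma\le|t-x|\le D$, so the bracket lies in $[0,4\sigma/D]$. By Chebyshev's growth bound, a polynomial of degree at most $d$ bounded by $1$ on $[-1,1]$ is bounded by $(2Y)^d$ on $[-Y,Y]$ for $Y\ge1$. Hence
$$|p(t)|\le(2D/a)^d(4\sigma/D)^{d+1}=2^{-d}\cdot4\sigma/D.$$

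In both cases $\deg p\le3d+2=6l+3k-1$, so Lemma 3 gives
$$|F_\mu(x)-F_\nu(x)|\le\int\min\Big(1,\frac{a^2}{k^2(t-x)^2}\Big)d\mu(t)+4^{-d}\,\frac{16\sigma^2}{(|x|+\sigma)^2}\,\mathbf 1_{\{|x|+\sigma>a\}}.$$
Integrating over $x$ yields $W_1(\mu,\nu)\le4a/k+2\sigma4^{-d}\le66\sigma/k$. ∎

**Proof of Theorem 2.** As in [2], we pass through the measure $\mu_g=\sum_i(u_i^Tg)^2\delta_{\lambda_i}$.

Let $\Pi$ project onto the Krylov space. Then $(\Pi A\Pi)^jg=A^jg$ for $j<m$. Taking inner products of these identities shows that $\nu_m$ and $\mu_g$ have equal moments through degree $2(m-1)$. Choose an odd $k\in[66/\epsilon,68/\epsilon]$. Then $m\ge6l+3k$, so Lemma 4 gives
$$W_1(\mu_g,\nu_m)\le\epsilon\sigma\qquad\text{for every }g.$$

It remains to compare $\mu_g$ with $s_A$. Let $\omega=\sum_{i\le l}(u_i^Tg)^2$. Splitting the integral defining $W_1$ at $\pm\sigma$ gives
$$W_1(s_A,\mu_g)\le2\sigma\sup_x|F_{s_A}(x)-F_{\mu_g}(x)|+2\|A\|\max(l/n,\omega).$$
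For a fixed orthogonal projector $S$ of rank $j$, concentration on the sphere [14, Lemma 5.3.2] states that
$$\Pr\Big[\,\big|\|Sg\|-\sqrt{j/n}\big|>\gamma\Big]\le2\exp(-cn\gamma^2).$$
Outside this event, $\big|\|Sg\|^2-j/n\big|\le2\gamma$ and $\|Sg\|^2\le2j/n+2\gamma^2$.

Apply the first consequence to the at most $n$ nonzero projectors $\mathbf 1_{(-\infty,x]}(A)$, and the second to the projector onto $\operatorname{span}(u_1,\dots,u_l)$. With probability at least $1-\delta$, the supremum is at most $C\sqrt{\log(n/\delta)/n}$ and $\omega\le C(l+\log(1/\delta))/n$. ∎

**Comparison with [1, Theorem 3].** Our number of steps is at most a constant times theirs, because either $g_{\min}\le1/2$ or $\kappa\ge2^l$. Their two sampling terms are
$$\frac{C\log(n/\epsilon)\log(1/\epsilon)}{\sqrt n}\,\sigma\qquad\text{and}\qquad\frac{Cl\log(1/\epsilon)\sqrt{\log(l/\delta)}}n\,\|A\|.$$
Ours are at most a constant times these whenever $\epsilon,\delta\le1/2$ and $\log(1/\delta)=O(\min(l^2,\log^2n))$.

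Some restriction is necessary, because their printed dependence on $\delta$ cannot hold for all $\delta$. Take $l=1$, $\epsilon=1/2$ and $A=\operatorname{diag}(1,n^{-2},\dots,n^{-2})$. Comparing means gives
$$nW_1(s_A,\nu_m)\ge(1-n^{-2})\,\big|n(u_1^Tg)^2-1\big|.$$
As $n\to\infty$, $n(u_1^Tg)^2$ converges in law to $\chi_1^2$. Its upper $\delta$-quantile has order $\log(1/\delta)$, as in Theorem 2, rather than $\sqrt{\log(1/\delta)}$.
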